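\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,dsfont}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Erg}{Erg}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathds{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Spectrum of weighted isometries, directly]{A direct approach to weighted isometries: rotations, Riesz projectors and relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{47A10, 37A55}
\keywords{spectrum, weighted isometry, Riesz projector, transfer operator, relative entropy}

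\begin{document}

\begin{abstract}
Bardadyn and Kwa\'sniewski described the spectrum of a weighted isometry $aT$, $a\in A\cong C(X)$, over a topologically free map $\varphi:X\to X$ as a disc together with a family of annuli, whose radii are given by variational formulas. Their argument rests on Cuntz--Pimsner algebras and Cartan subalgebras. We give a short proof based only on the functions $(aT)^{*n}(aT)^n\in C(X)$. It yields their theorem for transfer operators of finite type in full, and it needs neither finite type nor nondegeneracy. Their companion theorem for invertible weights is false as stated; we give a counterexample and prove a corrected version.

All the radii are computed from one identity involving relative entropy. It also gives a short proof of their formula
$$
\ln r(\LL_c)=\max_{\mu\in\Erg(X,\varphi)}\Big(\int_X\ln c\,d\mu+h_\varphi(\mu)\Big)
$$
for the Ruelle operator of an open expanding map with a continuous weight $c\geq 0$.
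\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a classical weighted shift with non-zero weights is a disc, an annulus or a circle centred at zero \cite{Shields}. Once two orbits are allowed to merge, the spectrum may fall apart, even when the weights stay away from zero:

\begin{ex}\label{ex:tree}
Let $V=\{v_n:n\in\Z\}\sqcup\{v'_n:n<0\}$, and let $\Phi:V\to V$ raise each index by one, with $v'_0:=v_0$. Put $\varrho:=1/2$ at $v_{-1}$ and $v'_{-1}$, and $\varrho:=1$ elsewhere. Then $Th:=\sqrt{\varrho}\,(h\circ\Phi)$ is an isometry on $H=\ell^2(V)$. Define an invertible $a\in A:=\ell^\infty(V)$ by letting $a\sqrt\varrho$ be $2$ at each $v_n$ and $1/2$ at each $v'_n$, $n<0$. The subspace $H':=\ell^2(\{v_n':n<0\})$ is invariant under $aT$. On $H'$ this operator is one half of the unilateral shift, and on $H/H'$ it is twice the bilateral shift. These two operators have disjoint spectra, so
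$$
\sigma(aT)=\{z\in\C:|z|\leq 1/2\}\cup\{z\in\C:|z|=2\}.
$$
The Riesz projector of the disc has range $H'$. It is not an orthogonal projection, because $H'^{\perp}$ is not invariant under $aT$.
\end{ex}

The operator above is one of the \emph{weighted isometries} studied by Bardadyn and Kwa\'sniewski \cite{BK}. In their setting $C(X)\cong A\subseteq\B(H)$ is a commutative $C^*$-algebra containing the identity and $T\in\B(H)$ is an isometry. They impose three axioms:
\begin{itemize}
\item[(A1)] $L(b):=T^*bT$ lies in $A$ for all $b\in A$;
\item[(A2)] $Tb=\alpha(b)T$ for all $b\in A$, where $\alpha(b)=b\circ\varphi$ and $\varphi:X\to X$ is continuous;
\item[(A3)] the linear span of $ATH$ is dense in $H$.
\end{itemize}
The map $\varphi$ is \emph{topologically free} if its non-periodic points are dense. The operator $L$ is of \emph{finite type} if $\varphi$ is a local homeomorphism and $L(b)(y)=\sum_{x\in\varphi^{-1}(y)}\varrho(x)b(x)$ with a continuous $\varrho>0$. For unitary $T$ the spectrum of $aT$ was found by Lebedev, see \cite{AL}. The main results of \cite{BK} are two extensions of that description to non-unitary $T$. The one allowing arbitrary weights reads as follows; $\tau_L$ is the $t$-entropy, recalled in Section~\ref{sec:prelim}.

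\begin{thm}[{\cite[Theorem 7.2]{BK}}]\label{thm:BK}
Assume (A1)--(A3), with $L$ of finite type and $\varphi$ topologically free. For every $a\in A$,
\begin{equation}\label{eq:shape}
\sigma(aT)=\{z\in\C:|z|\leq r_0\}\cup\bigcup_{r\in R}\{z\in\C:r_-\leq|z|\leq r_+\},
\end{equation}
where $r_0<r_-\leq r_+$ and the disc is absent when $aT$ is invertible. The Riesz projectors induce a partition $X=X_0\sqcup\bigsqcup_{r\in R}X_r$ into closed sets. For each $r\in R$ the map $\varphi:X_r\to X_r$ is a homeomorphism, $a$ has no zeros on $X_r$, and
\begin{equation}\label{eq:radii}
\begin{aligned}
\ln r_-&=\min_{\mu\in\Erg(X_r,\varphi)}\int\ln(|a|\sqrt\varrho)\,d\mu,\\
\ln r_+&=\max_{\mu\in\Erg(X_r,\varphi)}\int\ln(|a|\sqrt\varrho)\,d\mu .
\end{aligned}
\end{equation}
If there is no non-empty clopen set which $\varphi$ maps homeomorphically onto itself and on which $a$ has no zeros, then $\sigma(aT)$ is the disc whose radius is given by
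\begin{equation}\label{eq:ABL}
\ln r(aT)=\max_{\mu\in\Inv(X,\varphi)}\Big(\int\ln|a|\,d\mu+\frac{\tau_L(\mu)}{2}\Big).
\end{equation}
\end{thm}

The other extension, \cite[Theorem 7.1]{BK}, replaces finite type by injectivity of the operator $a$. It gives a formula for $r_0$, and claims moreover that $\varphi^{-1}(X_r)=X_r$, with $\varrho$ dropped from \eqref{eq:radii}. \emph{That statement is false}: Example~\ref{ex:tree} contradicts it, see Remark~\ref{rem:false}. Our goal is a single elementary argument that proves Theorem~\ref{thm:BK} together with a corrected form of its companion. We write $S:=aT$ and work with the functions $g_n:=S^{*n}S^n\in C(X)$. There are three steps.

\textbf{1) Spectral radius.}
Formula \eqref{eq:ABL} comes from the variational principle of Antonevich, Bakhtin and Lebedev \cite{ABL}, see also \cite{BL2}. For open expanding maps, \cite[Theorem 4.6]{BK} gives a formula with Kolmogorov--Sinai entropy. Its proof goes through topological pressure, the spectral decomposition of expanding maps and approximation of the weight; it was extended to further maps in \cite{BL4}. We derive both formulas from the identity $\ln r(\LL)=-\min_\mu D(\mu\|\LL^*\mu)$, where $D$ is relative entropy, and we prove this identity directly. The ideas of this step are classical. The identity is of Donsker--Varadhan type \cite{DV2}, and the optimal measure is obtained by averaging, as in Misiurewicz's proof of the variational principle \cite[Theorem 9.10]{Walters}. The link between $t$-entropy and relative entropy is due to Bakhtin and Lebedev \cite{BL3}, and a related description of entropy appears in \cite{LMMS}.

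\textbf{2) Rotations.}
In \cite{BK} circular symmetry is deduced by identifying $C^*(A,T)$ with a Cuntz--Pimsner algebra, by means of the uniqueness theorem of \cite{CKO}. Here it follows from one linear inequality between the functions $g_n$. We find this inequality by testing $S-1$ on a tower over a non-periodic point. Such towers are a standard tool for weighted composition operators, see \cite{AAK}, \cite{CL}, and \cite{KO} for non-invertible maps acting on $C(K)$. Our observation is that the resulting inequality lives in $C(X)$. It therefore passes by continuity to all of $X$, and then to all vectors of $H$.

\textbf{3) Riesz projectors.}
For invertible operators over aperiodic maps, Riesz projectors commute with the coefficients \cite{AL}, \cite{DIKO}. The argument of \cite{BK} aims at the same property and then applies the theory of Cartan subalgebras. In Example~\ref{ex:tree} this property fails. We keep from \cite{AL}, \cite{BK} only the fact that the \emph{range} of the projector of a disc is $A$-invariant. We then observe that this range is a spectral subspace of a single function $g_n$, so it is given by a clopen subset of $X$.

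\textbf{Main results.}
Theorem~\ref{thm:main} contains Theorem~\ref{thm:BK} and the formula for $r_0$. It assumes only (A1), (A2) and topological freeness. Remark~\ref{rem:repair} gives an extra hypothesis under which \cite[Theorem 7.1]{BK} holds as written. We also reprove the formula for Ruelle operators (Theorem~\ref{thm:Ruelle}), the equality $\sigma(aT)=\sigma_{ess}(aT)$ (Proposition~\ref{prop:ess}), and the description of the spectrum for expanding maps (Corollary~\ref{cor:expanding}). No result of \cite{BK} is used. Apart from textbook facts, we quote only the two formulas \eqref{eq:DV} for relative entropy. Statement numbers from \cite{BK} refer to its arXiv version.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:radius} treats spectral radii. The core of the proof consists of the two propositions in Section~\ref{sec:core}. They are put together in Section~\ref{sec:spectrum}.

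\section{Preliminaries}\label{sec:prelim}

\subsection{Transfer operators and relative entropy}
Let $\varphi$ be a continuous self-map of a compact Hausdorff space $X$. Measures are positive, finite and regular, and $\mu(f):=\int f\,d\mu$. For a closed set $K\subseteq X$, let $\Inv(K,\varphi)$ be the weak$^*$ compact set of $\varphi$-invariant probability measures with $\mu(K)=1$, and let $\Erg(K,\varphi)$ consist of the ergodic ones. We put $\ln 0=-\infty$.

A \emph{transfer operator} for $\varphi$ is a positive linear map $\LL:C(X)\to C(X)$, not necessarily unital, such that $\LL(f\cdot(g\circ\varphi))=g\,\LL f$. Positivity gives $\|\LL^n\|=\max\LL^n1$. For continuous $c\geq0$ we denote by $\LL c$ the transfer operator $f\mapsto\LL(cf)$.

The \emph{relative entropy} of a probability measure $\mu$ with respect to a measure $\nu$ is $D(\mu\|\nu):=\int\ln\frac{d\mu}{d\nu}\,d\mu$ if $\mu\ll\nu$, and $+\infty$ otherwise. Directly from this definition,
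\begin{equation}\label{eq:chain}
D(\mu\|c\nu)=D(\mu\|\nu)-\int\ln c\,d\mu\qquad\text{for continuous }c\geq0 .
\end{equation}
We use two standard descriptions of $D$, see \cite[Lemma 2.1]{DV1} and \cite[Section 3]{BL3}:
\begin{equation}\label{eq:DV}
D(\mu\|\nu)=\sup_{f\in C(X,\R)}\big(\mu(f)-\ln\nu(e^f)\big)=\sup_{G}\sum_{g\in G}\mu(g)\ln\frac{\mu(g)}{\nu(g)} .
\end{equation}
Here $G$ runs over finite continuous partitions of unity, and terms with $\mu(g)=0$ are omitted. Both formulas rest on Jensen's inequality and the density of $C(X)$ in $L^1(\mu+\nu)$, so $X$ need not be metrizable. The \emph{$t$-entropy} \cite{BL1} of a unital transfer operator $L$ at $\mu\in\Inv(X,\varphi)$ is
$$
\tau_L(\mu):=\inf_{n\geq1}\frac1n\inf_G\sum_{g\in G}\mu(g)\ln\frac{\mu(L^ng)}{\mu(g)}=-\sup_{n\geq1}\frac1nD(\mu\|L^{*n}\mu).
$$

\subsection{Weighted isometries}
Whenever $A$ and $T$ appear we assume (A1) and (A2); axiom (A3) is assumed only where stated. Then $L$ is a unital transfer operator for $\varphi$. Hence $L(b)(y)=\int b\,dm_y$, where $m_y$ is a probability measure carried by $\varphi^{-1}(y)$. In particular $\varphi$ is onto. Put
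$$
\varrho(x):=m_{\varphi(x)}(\{x\}),\qquad x\in X .
$$
If $\varphi$ is a local homeomorphism, then $\varrho$ is continuous and $L(b)(y)=\sum_{x\in\varphi^{-1}(y)}\varrho(x)b(x)$. So this agrees with the notation of Theorem~\ref{thm:BK}. For $a\in A$ and $S=aT$ we have
\begin{equation}\label{eq:relations}
Sb=\alpha(b)S,\qquad S^*bS=L(|a|^2b),\qquad b\in A .
\end{equation}
Thus $g_n:=S^{*n}S^n=(L|a|^2)^n1$ belongs to $A$. Taking norms gives $r(S)^2=r(L|a|^2)$.

\section{Spectral radius}\label{sec:radius}

Every variational formula in this article is a special case of the following form of the principle in \cite{ABL}.

\begin{thm}\label{thm:VP}
For any transfer operator $\LL$ for $\varphi$ and any continuous $c\geq0$,
$$
\ln r(\LL c)=\max_{\mu\in\Inv(X,\varphi)}\Big(\int\ln c\,d\mu-D(\mu\|\LL^*\mu)\Big),
$$
and the expression in brackets is upper semicontinuous in $\mu$.
\end{thm}

\begin{proof}
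By \eqref{eq:chain} we may absorb $c$ into $\LL$ and assume $c=1$. Put $r:=r(\LL)$, and call $b\in C(X,\R)$ \emph{admissible} if $\LL(e^b)\leq1$. For invariant $\mu$,
\begin{equation}\label{eq:admissible}
D(\mu\|\LL^*\mu)=\sup\{\mu(b):b\text{ is admissible}\}.
\end{equation}
Indeed, ``$\geq$'' is immediate from \eqref{eq:DV}. Conversely, for $f\in C(X,\R)$ and $\varepsilon>0$ the function $b=f-\ln(\LL e^f+\varepsilon)\circ\varphi$ is admissible. Invariance and Jensen's inequality give $\mu(b)\geq\mu(f)-\ln(\mu(\LL e^f)+\varepsilon)$, and \eqref{eq:DV} yields ``$\leq$''. Semicontinuity follows from \eqref{eq:admissible}.

For $t>r$ put $u:=\sum_{n\geq0}t^{-n}\LL^n1$. Then $u\geq1$ and $\LL u\leq tu$, so $\ln u-\ln u\circ\varphi-\ln t$ is admissible. Hence $D(\mu\|\LL^*\mu)\geq-\ln t$ for every invariant $\mu$. Letting $t\downarrow r$ gives $D(\mu\|\LL^*\mu)\geq-\ln r$, which finishes the proof if $r=0$.

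Let $r>0$. Choose $y_n$ with $\LL^n1(y_n)=\|\LL^n\|\geq r^n$, and define probability measures
$$
\nu_n(f):=\frac{\LL^nf(y_n)}{\|\LL^n\|},\qquad\mu_n(f):=\frac1n\sum_{j<n}\nu_n(f\circ\varphi^j).
$$
Any cluster point $\mu$ of $(\mu_n)$ is invariant. Let $b$ be admissible and put $b_n:=\sum_{j<n}b\circ\varphi^j$. Then $\LL^n(e^{b_n})=(\LL e^b)^n1\leq1$, so by Jensen's inequality
$$
n\mu_n(b)=\nu_n(b_n)\leq\ln\nu_n(e^{b_n})\leq-n\ln r .
$$
Thus $\mu(b)\leq-\ln r$, and $D(\mu\|\LL^*\mu)\leq-\ln r$ by \eqref{eq:admissible}.
\end{proof}

\begin{cor}\label{cor:ABL}
If $L$ is a unital transfer operator, then $\tau_L(\mu)=-D(\mu\|L^*\mu)$ for all $\mu\in\Inv(X,\varphi)$. Consequently \eqref{eq:ABL} holds for every weighted isometry $aT$, and the functional maximized there is upper semicontinuous.
\end{cor}

\begin{proof}
Given $f\in C(X,\R)$, put $u_j:=L^je^f>0$. The functions $\ln u_j-\ln u_{j+1}\circ\varphi$ are admissible for $L$. By Jensen's inequality and \eqref{eq:admissible},
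$$
\mu(f)-\ln\mu(u_n)\leq\sum_{j<n}\mu(\ln u_j-\ln u_{j+1}\circ\varphi)\leq nD(\mu\|L^*\mu).
$$
So $D(\mu\|L^{*n}\mu)\leq nD(\mu\|L^*\mu)$, which is the first claim. For the second, apply Theorem~\ref{thm:VP} to $L|a|^2$.
\end{proof}

An affine upper semicontinuous functional on $\Inv(X,\varphi)$ attains its maximum at an extreme point, that is, at an ergodic measure. We use this in the next two results. The first is the classical formula of Kitover and Lebedev, see \cite{AL}.

\begin{cor}\label{cor:homeo}
Let $\varphi$ be a homeomorphism, let $w>0$ be continuous, and put $w_n:=\prod_{j<n}w\circ\varphi^j$. Then
$$
\lim_{n\to\infty}\frac1n\ln\max_Xw_n=\max_{\mu\in\Inv(X,\varphi)}\mu(\ln w)=\max_{\mu\in\Erg(X,\varphi)}\mu(\ln w),
$$
and the same holds with all maxima replaced by minima.
\end{cor}

\begin{proof}
For $\LL f:=f\circ\varphi^{-1}$ we have $\|(\LL w)^n\|=\max w_n$, and $\LL^*\mu=\mu$ for invariant $\mu$. Apply Theorem~\ref{thm:VP} with $c=w$ and with $c=1/w$.
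\end{proof}

\subsection{Open expanding maps}
A continuous map $\varphi$ of a compact metric space is \emph{expanding} if there are $\varepsilon>0$ and $\theta>1$ such that $d(x,y)<\varepsilon$ implies $d(\varphi(x),\varphi(y))\geq\theta d(x,y)$. If it is also open, then it is a local homeomorphism. Each continuous $c\geq0$ then defines the Ruelle operator $\LL_cf(y):=\sum_{x\in\varphi^{-1}(y)}c(x)f(x)$.

\begin{thm}[{\cite[Theorem 4.6]{BK}}]\label{thm:Ruelle}
For every open expanding map $\varphi$ and every continuous $c\geq0$,
$$
\ln r(\LL_c)=\max_{\mu\in\Inv(X,\varphi)}\Big(\int\ln c\,d\mu+h_\varphi(\mu)\Big).
$$
The Kolmogorov--Sinai entropy $h_\varphi(\mu)$ is always finite, and the maximum is attained at an ergodic measure.
\end{thm}

\begin{proof}
Entropy is affine \cite[Theorem 8.1]{Walters}. So by Theorem~\ref{thm:VP} it suffices to show that $h_\varphi(\mu)=-D(\mu\|\nu)<\infty$ for invariant $\mu$ and $\nu:=\LL_1^*\mu$. This is Rokhlin's formula, cf.\ \cite{PU}, and we include its proof.

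Let $\xi$ be a finite Borel partition into sets of diameter less than $\varepsilon$. The map $\varphi$ is injective on each of them, and the atoms of $\bigvee_{j=0}^n\varphi^{-j}\xi$ have diameter at most $\theta^{-n}\varepsilon$. So $\xi$ generates the Borel $\sigma$-algebra $\mathcal F$, and $h_\varphi(\mu)=H_\mu(\xi\,|\,\varphi^{-1}\mathcal F)<\infty$ by \cite[Theorems 4.14 and 4.18]{Walters}.

If $B$ is a Borel subset of an atom $E\in\xi$, then $\mu(B)\leq\mu(\varphi^{-1}(\varphi(B)))=\mu(\varphi(B))=\nu(B)$. Hence $\mu=p\nu$ with $0\leq p\leq1$. Put $p_E(y):=\sum_{x\in E\cap\varphi^{-1}(y)}p(x)$. The definition of $\nu$ gives $\mu(E\cap\varphi^{-1}(B))=\int_Bp_E\,d\mu$ for every Borel set $B$. Thus the conditional probability of $E$ given $\varphi^{-1}\mathcal F$ is $p_E\circ\varphi$, which equals $p$ on $E$. Therefore
$$
H_\mu(\xi\,|\,\varphi^{-1}\mathcal F)=-\int\ln p\,d\mu=-D(\mu\|\nu).\qedhere
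$$
\end{proof}

For $c>0$ the maximum above is the topological pressure $P(\varphi,\ln c)$, by the usual variational principle \cite[Theorem 9.10]{Walters}.

\section{Rotations and Riesz projectors}\label{sec:core}

Fix $a\in A$ and put $S=aT$. Both proofs in this section use only \eqref{eq:relations} and the identity $\|S^nh\|^2=\langle g_nh,h\rangle$.

\begin{prop}\label{prop:rotation}
If $\varphi$ is topologically free, then $\sigma(S)$ is invariant under rotations around zero.
\end{prop}

\begin{proof}
Since $a$ may be multiplied by any non-zero scalar, it is enough to show that if $1\notin\sigma(S)$, then the unit circle misses $\sigma(S)$. Take $\kappa>0$ with $(S-1)^*(S-1)\geq\kappa$.

Fix $n\geq1$ and a non-periodic point $x$. Choose $u\in A$ with $u\geq0$ and $u(x)=1$, supported so close to $x$ that $u\,\alpha^j(u)=0$ for $j=1,\dots,n$. As $S^ju=\alpha^j(u)S^j$, the operators $u,Su,\dots,S^nu$ have mutually orthogonal ranges. The operator $Q:=\sum_{j<n}S^ju$ satisfies $(S-1)Q=S^nu-u$. Hence
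$$
u^2(g_n+1)=Q^*(S-1)^*(S-1)Q\geq\kappa\,Q^*Q=\kappa\,u^2\sum_{j<n}g_j .
$$
Evaluate this at $x$. Non-periodic points are dense, so $g_n+1\geq\kappa\sum_{j<n}g_j$ on all of $X$. In other words,
\begin{equation}\label{eq:key}
\|S^nh\|^2+\|h\|^2\geq\kappa\sum_{j<n}\|S^jh\|^2,\qquad h\in H,\ n\geq1 .
\end{equation}
Suppose that the unit circle meets $\sigma(S)$. It is connected and not contained in $\sigma(S)$, so it contains a boundary point $z$ of $\sigma(S)$. Such a point is an approximate eigenvalue: there are unit vectors $h_k$ with $(S-z)h_k\to0$. Then $\|S^jh_k\|\to1$ for each $j$, and \eqref{eq:key} gives $2\geq\kappa n$ for all $n$, which is absurd.
\end{proof}

Let $\Gamma$ be the set of $t>0$ for which the circle $\{|z|=t\}$ misses $\sigma(S)$. For $t\in\Gamma$ let $P_t$ be the Riesz projector of the part of $\sigma(S)$ inside this circle, and put $H_t:=P_tH$. For a clopen set $Y\subseteq X$ we identify $C(Y)$ with $\one_YA$ acting on $\one_YH$.

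\begin{prop}\label{prop:gap}
For each $t\in\Gamma$ there is a unique clopen set $Y=Y_t\subseteq X$ with $H_t^\perp=\one_YH$. The map $\varphi$ restricts to a homeomorphism $\psi$ of $Y$ onto itself, and $w:=|a|\sqrt\varrho$ is continuous and strictly positive on $Y$. The compression $W$ of $S$ to $\one_YH$ is invertible, and
\begin{equation}\label{eq:W}
WbW^{-1}=b\circ\psi,\qquad W^*bW=(w^2b)\circ\psi^{-1},\qquad b\in C(Y).
\end{equation}
\end{prop}

\begin{proof}
After rescaling $a$ we may take $t=1$. Then $H_t=\{h\in H:S^nh\to0\}$. Since $S^nb=\alpha^n(b)S^n$, this subspace is invariant under $A$, and hence it reduces $A$.

The compression $W$ of $S$ to $H_t^\perp$ is similar to the operator induced by $S$ on $H/H_t$, so its spectrum lies in $\{|z|>1\}$. Choose $n$ with $\|S^n|_{H_t}\|\leq1/2$ and $\|W^{-n}\|\leq1/2$. For $h\in H_t^\perp$ the vector $W^nh$ is the orthogonal projection of $S^nh$ onto $H_t^\perp$, so $\|S^nh\|\geq2\|h\|$. Thus
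$$
g_n\leq1/4\ \text{ on }H_t,\qquad g_n\geq4\ \text{ on }H_t^\perp .
$$
Both subspaces reduce $g_n$, so the function $g_n$ takes no values in $(1/4,4)$. Therefore $Y:=\{x:g_n(x)>1\}$ is clopen, and $e:=\one_Y$ is the orthogonal projection onto $H_t^\perp$. In particular $eS=eSe$, and this operator is $W$.

For $b\in A$ the first relation in \eqref{eq:relations} gives $W(b|_Y)W^{-1}=(b\circ\varphi)|_Y$. For $b\in C(Y)$ the second gives $W^*bW=eL(|a|^2b)\in C(Y)$, whence
$$
W^{-1}bW=(W^*W)^{-1}W^*bW\in C(Y).
$$
So conjugation by $W$ is an automorphism of $C(Y)$, that is, composition with a homeomorphism $\psi$ of $Y$. As $b\circ\psi=b\circ\varphi$ on $Y$ for all $b\in C(X)$, we have $\psi=\varphi|_Y$.

Finally, if $x\in Y$, then $x$ is the only point of $Y$ in the fibre over $\varphi(x)$. Hence $L(|a|^2b)(\varphi(x))=|a(x)|^2\varrho(x)b(x)$ for $b\in C(Y)$, which completes \eqref{eq:W}. Taking $b=e$ shows that $w^2=(W^*W)\circ\psi$ is an invertible element of $C(Y)$.
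\end{proof}

\section{The spectrum}\label{sec:spectrum}

It remains to intersect the sets $Y_t$ and read off the radii. Put $|\sigma|:=\{|z|:z\in\sigma(aT)\}$. Let $R$ be the set of those connected components $r=[r_-,r_+]$ of $|\sigma|$ which do not contain $0$. If $aT$ is not invertible, let $[0,r_0]$ be the remaining component. With the sets $Y_t$ from Proposition~\ref{prop:gap}, define
$$
X_0:=X\setminus\bigcup_{t\in\Gamma}Y_t,\qquad
X_r:=\bigcap_{\substack{s,t\in\Gamma\\ s<r_-,\ r_+<t}}Y_s\setminus Y_t\quad(r\in R).
$$
This is the partition \emph{induced by the Riesz projectors}.

\begin{thm}\label{thm:main}
Assume (A1) and (A2), let $\varphi$ be topologically free, and let $a\in A$. Then $\sigma(aT)$ is given by \eqref{eq:shape}, the disc being absent when $aT$ is invertible. The sets $X_0$ and $X_r$, $r\in R$, are closed and form a partition of $X$. Moreover:
\begin{enumerate}
\item[(i)] For $r\in R$, the set $X_r$ is non-empty and $\varphi$ maps it homeomorphically onto itself. The function $|a|\sqrt\varrho$ is continuous and strictly positive on $X_r$, and \eqref{eq:radii} holds.
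\item[(ii)] We have $a^{-1}(0)\subseteq X_0$ and $\varphi^{-1}(X_0)\subseteq X_0$. The set $X_0$ is non-empty exactly when $aT$ is not invertible, and then
$$
\ln r_0=\max_{\mu\in\Inv(X_0,\varphi)}\Big(\int\ln|a|\,d\mu+\frac{\tau_L(\mu)}{2}\Big).
$$
\item[(iii)] If there is no non-empty clopen set which $\varphi$ maps homeomorphically onto itself and on which $a$ has no zeros, then $\sigma(aT)$ is the disc whose radius is given by \eqref{eq:ABL}.
\end{enumerate}
\end{thm}

\begin{proof}
Put $S=aT$ and $w=|a|\sqrt\varrho$. Formula \eqref{eq:shape} restates Proposition~\ref{prop:rotation}. The sets $Y_t$ decrease as $t$ grows, are constant on each component of $\Gamma$, and are empty for $t>r(S)$.

The sets $X_0$ and $X_r$ are closed. They are disjoint, because any two components of $|\sigma|$ are separated by a point of $\Gamma$. If $x\notin X_0$, then $\sup\{t\in\Gamma:x\in Y_t\}$ is not in $\Gamma$ and exceeds some point of $\Gamma$. So it lies in a component $r\in R$, and then $x\in X_r$. Thus we have a partition.

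Below we use the following consequence of compactness. Let $K_1\supseteq K_2\supseteq\dots$ be closed sets, each carrying an invariant measure, and let $F$ be upper semicontinuous on $\Inv(K_1,\varphi)$. Then
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\ \max_{\Inv(K_k,\varphi)}F=\max_{\Inv(\bigcap_kK_k,\varphi)}F .
\end{equation}
Indeed, if $m$ is the left-hand side, then the non-empty compact sets $\{\mu\in\Inv(K_k,\varphi):F(\mu)\geq m\}$ decrease, so they have a common point.

(i). Take $s,t\in\Gamma$ with $s<r_-\leq r_+<t$, and put $Z:=Y_s\setminus Y_t$. The homeomorphism $\psi=\varphi|_{Y_s}$ maps $Y_t$ onto itself, and hence $Z$ onto itself. So $\one_ZH=H_t\ominus H_s$ reduces the operator $W$ associated with $Y_s$. The restriction $W_Z$ is similar to the operator induced by $S$ on $H_t/H_s$, and thus $\sigma(W_Z)=\sigma(S)\cap\{s<|z|<t\}$. In particular $Z\neq\emptyset$.

By \eqref{eq:W} we have $W^{*n}W^n=w_n^2\circ\psi^{-n}$, where $w_n=\prod_{j<n}w\circ\psi^j$. Hence $\|W_Z^n\|=\max_Zw_n$ and $\|W_Z^{-n}\|^{-1}=\min_Zw_n$. By Corollary~\ref{cor:homeo}, the largest and the smallest point of $|\sigma|\cap(s,t)$ are the maximum and the minimum of $\exp\mu(\ln w)$ over $\mu\in\Inv(Z,\varphi)$.

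Now let $s\uparrow r_-$ and $t\downarrow r_+$ along sequences in $\Gamma$; these exist because $r$ is a component of $|\sigma|$. The sets $Z$ decrease to $X_r$, so $X_r$ is non-empty and $\varphi$ maps it homeomorphically onto itself. Applying \eqref{eq:limit} to $F(\mu)=\pm\mu(\ln w)$ gives \eqref{eq:radii}. Both extrema are attained at ergodic measures, since $F$ is affine.

(ii). The two inclusions hold because $a$ has no zeros on $Y_t$ and $\varphi(Y_t)=Y_t$. If $S$ is invertible, then $Y_t=X$ for small $t$, so $X_0=\emptyset$. Otherwise let $t\in\Gamma$ and $K:=X\setminus Y_t$. Then $K\neq\emptyset$ and $\varphi^{-1}(K)\subseteq K$. As $\varphi$ is onto, the compact set $\bigcap_n\varphi^{-n}(K)$ is non-empty. It is forward invariant, so $K$ carries an invariant measure.

The operator $S\one_K=a\,\alpha(\one_K)T$ is again a weighted isometry, and its spectral radius is $r(S|_{H_t})$. An invariant measure with $\mu(K)<1$ contributes $-\infty$ to formula \eqref{eq:ABL} for this operator. So Corollary~\ref{cor:ABL} gives
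$$
\ln r(S|_{H_t})=\max_{\mu\in\Inv(K,\varphi)}\Big(\int\ln|a|\,d\mu+\frac{\tau_L(\mu)}{2}\Big).
$$
Let $t\downarrow r_0$ in $\Gamma$. The sets $K$ decrease to $X_0$, which is therefore non-empty, and $r_0\leq r(S|_{H_t})<t$. Now apply \eqref{eq:limit}.

(iii). By Proposition~\ref{prop:gap}, the hypothesis forces $Y_t=\emptyset$ for all $t\in\Gamma$. Hence $R=\emptyset$ by (i), and $\sigma(S)$ is a disc. Its radius is given by Corollary~\ref{cor:ABL}.
\end{proof}

\begin{rem}\label{rem:false}
Theorem 7.1 of \cite{BK} asserts in particular the following. If (A1)--(A3) hold, $\varphi$ is topologically free and $a$ is invertible, then $\sigma(aT)$ is a disc unless $\varphi$ is a homeomorphism on some non-empty clopen set $U$ with $\varphi^{-1}(U)=U$.

In Example~\ref{ex:tree} the axioms (A1)--(A3) hold, $X=\beta V$, and $\varphi$ extends $\Phi$. The dense set $V$ contains no periodic points, so $\varphi$ is topologically free. A non-empty clopen $U$ with $\varphi^{-1}(U)=U$ meets $V$, hence contains $V$, hence equals $X$. But $\varphi$ is not injective on $X$, and yet $\sigma(aT)$ is not a disc.

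The source of the error is \cite[Lemma 6.3(i)]{BK}, which says that Riesz projectors commute with $A$. In the example the projector of the disc does not commute with the orthogonal projection onto its range $H'$, and the latter belongs to $A$.
\end{rem}

\begin{rem}\label{rem:repair}
Assume (A3) and let $a$ be injective, which is the condition $\one_{X\setminus a^{-1}(0)}=1$ of \cite[Theorem 7.1]{BK}. The projector $P_t$ is self-adjoint if and only if $e=\one_{Y_t}$ commutes with $S$, that is, $(\alpha(e)-e)aT=0$. By (A3) and injectivity of $a$ this means $\varphi^{-1}(Y_t)=Y_t$, and then $\varrho=1$ on $Y_t$. So if all the $P_t$ are self-adjoint, then $X_0$ and the sets $X_r$ equal their preimages, $\varrho$ disappears from \eqref{eq:radii}, and we obtain all the conclusions of \cite[Theorem 7.1]{BK}. Without this extra hypothesis, Theorem~\ref{thm:main} is the corrected statement.
\end{rem}

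\subsection{Essential spectrum and expanding maps}
Since Section~\ref{sec:core} does not need (A3), it applies also in the Calkin algebra. This gives the next two statements, which cover \cite[Corollaries 5.9 and 7.6]{BK}.

\begin{prop}\label{prop:ess}
Assume (A1)--(A3) and let $\varphi$ be topologically free. If $A\cap\K(H)=\{0\}$, which is the case when $X$ has no isolated points, then $\sigma(aT)=\sigma_{ess}(aT)$ for all $a\in A$.
\end{prop}

\begin{proof}
A non-zero compact element of $A$ yields a non-zero projection $\one_U\in A$ of finite rank. Then $C(U)$ is finite-dimensional, so $U$ consists of isolated points.

Now suppose $A\cap\K(H)=\{0\}$, and let $q$ be a unital representation of $\B(H)$ with kernel $\K(H)$. The pair $(q(A),q(T))$ satisfies (A1) and (A2) with the same $\varphi$ and $L$, and $\sigma(q(S))=\sigma_{ess}(S)$. Let $\lambda\notin\sigma_{ess}(S)$. Put $t:=|\lambda|$ if $\lambda\neq0$, and take $t>0$ small if $\lambda=0$. By Proposition~\ref{prop:rotation} we may apply Proposition~\ref{prop:gap} to $q(S)$ and $t$. This gives a set $Y$, with $Y=X$ if $\lambda=0$.

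Put $e:=\one_Y$. Since $\varphi(Y)=Y$, we have $eS(1-e)=0$. So $S$ is triangular, with diagonal entries $S(1-e)$ and $W:=eS$. For each of these entries $B$ we have $B^{*n}B^n\in A$, and $q$ is an isomorphism on $A$. Hence $r(S(1-e))<t$, and there is $t'>t$ such that $W^{*n}W^n\geq(t')^{2n}e$ for large $n$.

In particular $W$ has closed range. This range is $A$-invariant, because $bW=W(b\circ\psi^{-1})$ for $b\in C(Y)$, where $\psi=\varphi|_Y$. As $a$ is invertible on $Y$, the range contains $eATH$, so it equals $eH$ by (A3). Thus $W$ is invertible on $eH$, with spectrum in $\{|z|>t\}$. Therefore $\lambda\notin\sigma(S)$.
\end{proof}

\begin{cor}\label{cor:expanding}
Assume (A1)--(A3), let $\varphi$ be open and expanding, and suppose that $X$ has no isolated points. For every $a\in A$, both $\sigma(aT)$ and $\sigma_{ess}(aT)$ equal the disc centred at zero of radius
$$
r(aT)=\max_{\mu\in\Erg(X,\varphi)}\exp\Big(\int\ln(|a|\sqrt\varrho)\,d\mu+\frac{h_\varphi(\mu)}{2}\Big).
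$$
\end{cor}

\begin{proof}
We use the classical fact that a closed set $K$ which $\varphi$ maps bijectively onto itself is finite. To see it, note that $(\varphi|_K)^{-1}$ is uniformly continuous, so it divides the diameter of every small enough set by at least $\theta$. Iterating it on a finite cover of $K$ by such sets gives covers by a fixed number of arbitrarily small sets.

It follows that each $\varphi^n$ has finitely many fixed points, so $\varphi$ is topologically free by Baire's theorem. The hypothesis of Theorem~\ref{thm:main}(iii) also holds, since a finite open set would consist of isolated points. Thus $\sigma(aT)$ is a disc, and it equals $\sigma_{ess}(aT)$ by Proposition~\ref{prop:ess}. Finally $r(aT)^2=r(\LL_{|a|^2\varrho})$, and Theorem~\ref{thm:Ruelle} gives the radius.
\end{proof}

\end{document}
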